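# BOSE-EINSTEIN WEIGHTS WITH A GUARANTEED ERROR IN ALMOST LINEAR TIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weight which introduces the Bose-Einstein effect into a Monte Carlo generator is a sum over $n!$ permutations. We give a deterministic method which evaluates this sum, for every event, with a prescribed relative error $\epsilon$. For independent emission below the pion laser threshold, and for any generator dominated by such emission, the mean computing time is $\bar n(\bar n/\epsilon)^{o(1)}$, where $\bar n$ is the mean multiplicity of that emission. The best published general method is randomized and needs about $n^3\epsilon^{-2}$ operations. We also bound the error of the existing cluster method and the numerical error of the predicted W mass shifts.

## 1 Introduction

A Monte Carlo generator can be corrected for the Bose-Einstein (BE) effect by attaching a weight to each event [1]. This approach became important with the studies of $e^+e^-\to W^+W^-$, where interference between pions from different decays could bias the W mass. Fiałkowski and Wit [2] compared the available procedures and reported that the weight methods give shifts below 20 MeV. They recommended evaluating the weight separately in clusters of particles with similar momenta.

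The accuracy of that recipe was assessed by comparing one approximation with another. Its distance from the full weight remained unknown, and so did the cost of reaching a given accuracy at high multiplicity.

In this paper we address both questions. Section 2 recalls the existing methods and states the main result. Section 3 bounds the error of the cluster method. The new method is constructed in Section 4 and its cost is estimated in Section 5. We then return to the W mass and close with the problems left open. All results are analytic.

## 2 How to evaluate the sum over permutations?

For $n$ identical bosons the weight is the permanent

$$W=\sum_P\prod_{i=1}^n w_{iP(i)},\qquad w_{ii}=1,\qquad w_{ij}=w(p_i,p_j)\quad(i\ne j). \tag{1}$$

The usual choice is $w=\exp(-R^2Q^2/2)$, with $Q^2=-(p_i-p_j)^2$ and a source radius $R$.

The methods developed for generators keep only permutations which move a few particles [3], use a saddle point [4], or factorize (1) over clusters [2,5]. None comes with an error bound. With a fixed clustering cut the neglected exchanges accumulate as $n$ grows, while a looser cut merges the clusters.

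Methods with a guarantee come from the theory of algorithms. Ryser's exact formula [6] takes $2^n$ operations times a power of $n$. An exact calculation exponential only in the treewidth is possible [7], but for a three-dimensional cloud of points the treewidth is of order $n^{2/3}$. The randomized scheme of Jerrum, Sinclair and Vigoda [8] now runs in $O(n^3\epsilon^{-2}\ln^6(n/\epsilon))$ operations [9]. For general nonnegative matrices, deterministic polynomial methods guarantee only factors such as $(1+\epsilon)^n$ or $e^{o(n)}$ [10].

More is known if all off-diagonal row sums are below a constant smaller than one. Then there is a deterministic quasi-polynomial method [11] and a randomized one with $O(n^2\epsilon^{-2})$ operations [12]. However, a single triplet of nearly equal momenta violates this condition.

We shall allow arbitrary local accumulations of particles and restrict only their average density. We make one assumption on the two-particle factor and two on the generator.

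**(i)** The function $w$ is symmetric, $0\le w\le1$, and there is a given map $p\mapsto x(p)\in\mathbb R^3$ such that

$$w(p,q)\le e^{1-|x(p)-x(q)|}. \tag{2}$$

Both the Gaussian and $e^{-RQ}$ satisfy (2) if $|x(p)-x(q)|\le RQ$. Such maps are easy to find. For particles of mass $m$ we have $Q=2m\sinh(d/2)\ge md$, where $d$ is the distance on the hyperboloid of four-velocities. Its line element is

$$d\eta^2+\sinh^2\!\eta\,d\Omega^2=\cosh^2\!\chi\,dy^2+d\chi^2+\sinh^2\!\chi\,d\phi^2,$$

with $\sinh\eta=|\vec p|/m$, $\sinh\chi=p_T/m$ and rapidity $y$. Hence one may use $x=mR\eta\,\vec p/|\vec p|$ or $x=mR(y,\chi\cos\phi,\chi\sin\phi)$. The argument $p$ may also carry a label, such as the parent W.

**(ii)** There is a distribution $\rho$ of total mass $\bar n\ge2$, with mass at most $\nu$ in each unit cube of $x$-space, and a constant $c_0\ge1$, such that all inclusive distributions of the generator obey

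$$\rho_j(p_1,\dots,p_j)\le c_0\,\rho(p_1)\cdots\rho(p_j). \tag{3}$$

Independent emission with a Poisson or fixed multiplicity has $c_0=1$. A selection of events divides $c_0$ by its acceptance.

**(iii)** The operator $K$ with kernel $w(p,q)$ on $L^2(\rho)$ has norm $\|K\|\le\kappa<1$.

For a Poisson generator, decomposing permutations into cycles gives $\langle W\rangle=\exp\sum_{j\ge2}\mathrm{tr}K^j/j$. This is finite precisely when $\|K\|<1$, which is the known pion laser threshold [13]. Thus for such a generator (iii) is just the condition that the weights (1) can be normalized.

**Theorem 1.** *Assume (i). There is a deterministic algorithm which, for every event and every $0<\epsilon\le1/2$, returns $\widetilde W$ with $|\ln(\widetilde W/W)|\le\epsilon$. If the events come from a generator satisfying (ii) and (iii), its mean number of operations is at most*

$$\bar n\exp\!\big(AL^{12/13}\ln L\big),\qquad L=\ln(\bar n/\epsilon), \tag{4}$$

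*where $A$ depends only on $c_0$, $\nu$ and $\kappa$.*

Arithmetic operations, comparisons, rounding, elementary functions and evaluations of $w$ or $x$ each count as one operation. The algorithm does not need to know $\rho$, $c_0$, $\nu$ or $\kappa$.

The bound (4) is $\bar n^{1+o(1)}$ even when $\epsilon$ is an inverse power of $\bar n$. It covers growth of the rapidity range at fixed density, as well as the heavy ion limit $\bar n\propto R^3$. On these events it improves on Ref. [9] in both $n$ and $\epsilon$, and it has no failure probability. Unlike the bound of Ref. [9], it concerns the mean time and a restricted class of inputs.

## 3 Error bounds for the cluster method

In this section $w$ is any symmetric nonnegative matrix with unit diagonal. Let $W(S)$ be the sum (1) for a set $S$ of particles, with $W(\emptyset)=1$. It cannot decrease when $S$ is enlarged. Let $W(S;I|J)$ be the same permanent with rows $I$ and columns $J$ deleted. The terms of $W(S)$, divided by their sum, define probabilities for the permutations of $S$. We call $i\to P(i)$ a *link*.

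We use the familiar superposition argument for matchings (see e.g. Refs. [8,14]). A term of a permanent is a matching of rows with columns. Two superposed matchings form a graph made of open paths, doubled edges, and loops of length at least four. When the graph is split back into two matchings, its edges must alternate between them. A loop can be split in two ways and a doubled edge in one. An open path can be split in at most one way, once we know which matching covers its ends.

**Lemma 1.** *If $|I|=|J|$, then $W(S;I|J)\le W(S)$.*

*Proof.* We have $W(S)^2=\sum_H2^{c(H)}w(H)$. Here $H$ runs over the graphs with all degrees equal to two, $c(H)$ counts the loops, and $w(H)$ is the product of the entries.

By symmetry, $W(S;I|J)^2=W(S;I|J)W(S;J|I)$. In a superposition $H'$ contributing to this product, row $v$ and column $v$ both have degree $2-1_I(v)-1_J(v)$. Add the diagonal edge at each $v$ with multiplicity $1_I(v)+1_J(v)$. This gives a graph $H$ of the previous kind, with the same weight, and $H$ determines $H'$. Each loop of $H'$ is a loop of $H$, so $H'$ has at most $2^{c(H)}$ splittings. ∎

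We need three consequences. First, for distinct $i_1,\dots,i_r$,

$$\Pr\big[P(i_1)=j_1,\dots,P(i_r)=j_r\big]\le w_{i_1j_1}\cdots w_{i_rj_r}. \tag{5}$$

Second, *setting a symmetric collection of off-diagonal entries to zero lowers $\ln W$ by at most their sum*. To see this, multiply them by $t\in[0,1]$ and bound $d\ln W/dt$ by Lemma 1.

Third, write $\Delta_if(S)=f(S\cup i)-f(S)$ for $i\notin S$, and $r_i=\sum_{j\ne i}w_{ij}$. Expanding in row $i$ and column $i$, and applying Lemma 1 to $S$, gives

$$0\le\Delta_i\ln W(S)\le\ln(1+r_i^2). \tag{6}$$

**Theorem 2.** *Divide any event into clusters $a$ in any way, and put $\sigma_a=\sum_{i\in a,\,j\notin a}w_{ij}$. Then*

$$0\le\ln W-\sum_a\ln W(a)\le\frac12\sum_a\sigma_a^2. \tag{7}$$

*Keeping only permutations which move at most $q$ particles of $a$ loses at most the fraction $(\sum_{i\in a}r_i)^{q+1}/(q+1)!$ of $W(a)$, with $r_i$ computed within $a$.*

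*Proof.* Multiply the entries between different clusters by $t$. Then $t\,d\ln W/dt$ is the mean number of links between different clusters. If a link leaves $a$, another one enters it. So the mean number of links leaving $a$ is at most the mean number of pairs of a leaving and an entering link. By (5) this is at most $t^2\sigma_a^2$. Integration over $t$ gives (7). The last statement follows by summing (5) over all sets of $q+1$ moved particles and their destinations. ∎

These bounds can be evaluated event by event in $O(n^2)$ operations. For two one-particle clusters (7) reads $\ln(1+w_{12}^2)\le w_{12}^2$, so the constant $1/2$ cannot be lowered.

To go beyond (7) we must know how one particle affects the contribution of another. Let $G_T(i,u)$ be the sum, over self-avoiding paths from $i$ to $u$ within $T$, of the products of $w$ along the path.

**Lemma 2.** *For distinct $i,u\notin S$ and $T=S\cup\{i,u\}$,*

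$$|\Delta_i\Delta_u\ln W(S)|\le G_T(i,u)^2. \tag{8}$$

*Proof.* Consider the graphs in which rows $i,u$ and columns $i,u$ have degree one, and all other rows and columns of $T$ have degree two. Each has two open paths. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the sums of $2^{c(H)}w(H)$ over the graphs in which row $i$ is joined to column $i$, to column $u$ and to row $u$, respectively.

A path from a row to a column has odd length, so both its ends belong to the same matching. The ends of any other path belong to different matchings. Therefore

$$W(T)W(S)=\Sigma_1+\Sigma_2,\qquad W(S\cup i)W(S\cup u)=\Sigma_1+\Sigma_3,\qquad W(T;i|u)^2=\Sigma_2+\Sigma_3 .$$

The first two products differ by at most the third, and each of them is at least $W(S)^2$. Hence the left side of (8) is at most $W(T;i|u)^2/W(S)^2$. Every term of $W(T;i|u)$ is a path from $u$ to $i$ times a permutation of a subset of $S$. Thus $W(T;i|u)\le G_T(i,u)W(S)$. ∎

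## 4 A new expansion for the weights

We replace the disjoint clusters by overlapping groups of cubic blocks, combined by inclusion and exclusion. This is a linked-cluster expansion [15] on a coarse scale [16]. Expansions which tolerate rare strongly coupled regions are known for disordered spin systems [17], and truncated expansions have been used for approximate counting [18]. What we need here is a computable bound on the remainder for (1), which is small on average up to the threshold (iii).

**Blocks.** The algorithm tries the stages $\ell=2,3,\dots$ in turn. At stage $\ell$ put

$$k=\ell^{12},\qquad\Lambda=27\ell^{49}.$$

Divide $x$-space into half-open cubes of side $\ell$, called *blocks*, and label them by $\mathbb Z^3$. The *separation* of two blocks is the largest difference of their label coordinates. Particles in blocks of separation $d\ge1$ are more than $(d-1)\ell$ apart. Two blocks are *coupled* if their separation is at most $k$, and connectedness refers to this relation.

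The stage is abandoned if $n^2e^{1-k\ell}>\epsilon$, or if some block holds more than $k\ell$ particles. Otherwise we set to zero all entries between uncoupled blocks. By (2) and Section 3, this changes $\ln W$ by at most $n^2e^{1-k\ell}$. In the rest of this section $W$ refers to the modified matrix.

Each row now has at most $(2k+1)^3k\ell\le\Lambda$ nonzero entries, and any $k$ blocks hold at most $\Lambda$ particles. A connected set of at most $k$ blocks can be traced from any of its members by a walk of $2k$ steps, with pauses allowed. So at most $\Lambda^{2k}$ such sets contain a given block.

**The expansion.** For a set $D$ of occupied blocks, let $F(D)$ be the logarithm of the weight of the particles in $D$. For $C$ disjoint from $D$ define

$$\Delta_CF(D)=\sum_{C'\subseteq C}(-1)^{|C\setminus C'|}F(D\cup C'),\qquad\Phi(C)=\Delta_CF(\emptyset).$$

Inversion gives

$$\Delta_CF(D)=\sum_{C\subseteq C'\subseteq C\cup D}\Phi(C'). \tag{9}$$

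In particular, $\ln W$ is the sum of all $\Phi(C)$. Since $F$ is additive over mutually uncoupled parts, $\Phi(C)=0$ unless $C$ is connected.

**Lemma 3.** *There are sets $D_C$, disjoint from $C$, such that*

$$\ln W=\sum_{|C|<k}\Phi(C)+\sum_{|C|=k}\Delta_CF(D_C), \tag{10}$$

*where both sums run over connected sets of occupied blocks.*

*Proof.* Order the blocks lexicographically. List any connected set by starting from its smallest block and always adding its smallest unlisted block coupled to those already listed. Group the connected sets $C'$ with $|C'|\ge k$ according to the set $C$ of their first $k$ listed blocks. These blocks $b_1,\dots,b_k$ appear in the same order as in the list of $C$ itself.

A connected $C'\supseteq C$ belongs to the group of $C$ exactly when it avoids two kinds of blocks. The first are those smaller than $b_1$. The second are those which, for some $s<k$, lie outside $\{b_1,\dots,b_s\}$, are coupled to it, and are smaller than $b_{s+1}$. Let $D_C$ consist of all other occupied blocks outside $C$. By (9), the sum of $\Phi$ over the group is $\Delta_CF(D_C)$. ∎

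**The remainder.** The *halo* of a block $b$ is the cube of $5^3$ blocks centred on $b$, and its *core* is the central cube of $3^3$ blocks. Let $X_b$ be the total weight of the directed self-avoiding paths in the halo whose ends are at least $\ell/2$ apart. Put

$$\theta_b=\min\{1,\ \Lambda^5(X_b+e^{-\ell/2})\}.$$

For $|C|=k$, let $C^*$ be the largest subset of $C$ whose labels agree modulo 5, with ties broken by a fixed rule. Then $|C^*|\ge k/125$, and the halos of its blocks are disjoint.

**Lemma 4.** *For $|C|=k$ and every $D$ disjoint from $C$,*

$$|\Delta_CF(D)|\le\Lambda^k\prod_{b\in C^*}\theta_b. \tag{11}$$

*Proof.* We first treat single particles. Let $i_1,\dots,i_j$, with $2\le j\le k$, lie in different blocks of $C^*$. Write $X_s$ and $\theta_s$ for the quantities belonging to the block of $i_s$, and suppose that all $\theta_s<1$. We claim that, for every set $S$ of other particles,

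$$|\Delta_{i_1}\cdots\Delta_{i_j}\ln W(S)|\le\prod_{s=1}^j\theta_s. \tag{12}$$

Take a random permutation of $T=S\cup\{i_1,\dots,i_j\}$, and let $B_s$ be the part of $T$ in the $s$-th halo. Let $U$ be the union of those cycles which are not contained in a single $B_s$. Given these cycles, the permutations of the sets $B_s\setminus U$ are independent, each with its own distribution of the form (1).

Define $g_s(B)=W(B\setminus i_s)/W(B)$ if $i_s\in B$, and $g_s(B)=0$ otherwise. Put

$$\mu_s=g_s(B_s),\qquad \xi_s=g_s(B_s\setminus U)/\mu_s-1 .$$

For $J\subseteq\{1,\dots,j\}$, the probability that all $i_s$ with $s\in J$ stay in place is

$$\frac{W(T\setminus\{i_s:s\in J\})}{W(T)}=\prod_{s\in J}\mu_s\cdot\Big(1+\sum_{\emptyset\ne\Gamma\subseteq J}\zeta_\Gamma\Big),\qquad \zeta_\Gamma=\mathrm E\prod_{s\in\Gamma}\xi_s . \tag{13}$$

By (6), $\mu_s\ge1/(1+\Lambda^2)$, so always $|\xi_s|\le\Lambda^2$. If $U$ misses the $s$-th core, every particle of $U\cap B_s$ is more than $\ell$ away from $i_s$. Removing these particles one at a time and using Lemma 2, we get $|\ln(1+\xi_s)|\le X_s^2$. Since $X_s<1$, this implies $|\xi_s|\le2X_s$. In all cases, therefore,

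$$|\xi_s|\le2X_s+\Lambda^2Z_s,$$

where $Z_s$ is the indicator that $U$ meets the $s$-th core.

If $Z_s=1$, follow a cycle of $U$ from the core until it first leaves the halo. It has then moved by more than $\ell$. So the permutation contains either a path counted in $X_s$, or one link of length at least $\ell/2$ starting in the halo. The total weight of these possibilities is at most $X_s+\Lambda^2e^{1-\ell/2}$. For different $s$ the links involved start at different particles. Hence (5) gives, for every $\Gamma$,

$$\mathrm E\prod_{s\in\Gamma}Z_s\le\prod_{s\in\Gamma}\big(X_s+\Lambda^2e^{1-\ell/2}\big).$$

It follows that

$$|\zeta_\Gamma|\le\prod_{s\in\Gamma}3\Lambda^4(X_s+e^{-\ell/2})\le\prod_{s\in\Gamma}\frac{\theta_s}{3k}, \tag{14}$$

where we used $\Lambda\ge9k$.

The difference in (12) is the sum over $J$ of $(-1)^{|J|}$ times the logarithm of (13). Since $j\ge2$, the factors $\mu_s$ cancel. The remaining logarithm may be expanded in powers of the $\zeta_\Gamma$, because

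$$\sum_{\Gamma\ne\emptyset}(3k)^{-|\Gamma|}\le e^{1/3}-1<0.4 .$$

The alternating sum removes each product $\zeta_{\Gamma_1}\cdots\zeta_{\Gamma_r}$ unless $\Gamma_1\cup\dots\cup\Gamma_r=\{1,\dots,j\}$. In a surviving product the bound (14) supplies every $\theta_s$ at least once. The total is therefore at most $\prod_s\theta_s\sum_{r\ge1}0.4^r/r<\prod_s\theta_s$. This proves (12).

Now add the particles of each block of $C$ one at a time. This writes $\Delta_CF(D)$ as a sum of at most $(k\ell)^k$ terms $\Delta_{i_1}\cdots\Delta_{i_k}\ln W(S)$, with one particle from each block. Let $j$ be the number of blocks in $C^*$ with $\theta_b<1$.

If $j\ge2$, expand the other $k-j$ differences and apply (12). Each term is then at most $2^k\prod_{C^*}\theta_b$. If $j\le1$, expand all differences but one and apply (6). Each term is then at most $2^k\Lambda$, while $\prod_{C^*}\theta_b\ge e^{-\ell/2}$. Both cases give (11), since $(2k\ell)^k\Lambda e^{\ell/2}\le\Lambda^k$. ∎

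**The retained terms.** It remains to evaluate $F(D)$ for $|D|<k$. Ryser's formula applied to all of $D$ would be too slow, so we use the shifted grid device of Ref. [19].

Put $h=\ell^3$. For an offset $a\in\{0,\dots,h-1\}$, place walls between the label values congruent to $a$ and $a+1$ modulo $h$, in all three directions. The walls cut space into *boxes* of $\ell^9$ blocks. A *wall block* is one with a label coordinate congruent to $a$ or $a+1$. Each block is a wall block for at most six offsets. So some offset leaves at most $6k/h=6\ell^9$ wall blocks in $D$, and we take the first such offset.

Classify the permutations by the sets $I$ and $J$ of starting and end points of the links between different boxes. This gives the identity

$$e^{F(D)}=\sum_{I,J}\mathrm{per}\big(w^{\rm out}_{I,J}\big)\prod_\beta W(\beta;I\cap\beta\,|\,J\cap\beta). \tag{15}$$

Here $\beta$ runs over the sets of particles of $D$ in the individual boxes. The matrix $w^{\rm out}_{I,J}$ has rows $I$ and columns $J$, with entries inside a box set to zero. Non-square permanents count as zero.

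Keep only the terms in which $I$ and $J$ each have fewer than $k$ particles outside the wall blocks. Evaluate them by Ryser's formula, and call the logarithm of the result $\widetilde F(D)$.

A link between different boxes with an end outside the wall blocks is longer than $\ell$. Every omitted permutation thus has at least $k$ such links. By (2) and (5), the omitted fraction is at most

$$\tau=(\Lambda^2e^{1-\ell})^k .$$

If $\tau\le1/2$, then $|\widetilde F(D)-F(D)|\le2\tau$.

**The stopping rule.** Define $\ln\widetilde W$ as the first sum in (10), with $\widetilde F$ in place of $F$. It contains at most $n(2\Lambda^2)^k$ values of $\widetilde F$. Compute also

$$\mathcal E_\ell=n^2e^{1-k\ell}+2n\big(2\Lambda^4e^{1-\ell}\big)^k+\Lambda^k\sum_{|C|=k}\ \prod_{b\in C^*}\theta_b, \tag{16}$$

where the sum is over connected sets of occupied blocks. If $\mathcal E_\ell\le\epsilon$, return $\widetilde W$. Otherwise go to the next stage. For an empty event return 1.

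When the test is passed we have $\tau\le1/2$. The three terms of (16) then bound, in order, the effect of the deleted entries, the errors in $\widetilde F$, and the remainder in (10). So $\widetilde W$ has the required accuracy relative to the original weight.

For a fixed event and large $\ell$, the stage is not abandoned, the last sum in (16) is empty, and the other two terms tend to zero. Hence the algorithm always stops. This proves the first part of Theorem 1.

## 5 Computing time for generated events

Each quantity averaged below is bounded by a sum of nonnegative terms over tuples of distinct particles. By (3), it is enough to compute the mean of that sum for Poisson emission with distribution $\rho$, and multiply by $c_0$. Constants may now depend on $c_0$, $\nu$ and $\kappa$. We write $N(\Omega)$ for the number of particles in a region $\Omega$.

**The cost of one stage.** The number of retained pairs $(I,J)$ in (15) is at most $4^{N({\rm wall})}\Lambda^{2k}$. Each pair requires one permanent of size at most $N({\rm wall})+k$, and one permanent for each box. So $\widetilde F(D)$ costs at most

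$$\Lambda^{O(k)}\sum_\beta16^{N({\rm wall}\,\cup\,\beta)}$$

operations, where only blocks of $D$ are counted. The quantity $X_b$ is found in $\Lambda^{O(1)}2^{N({\rm halo})}$ operations, by recursion over the visited set and the ends of the path. Each region occurring here has at most $7\ell^9$ blocks, and hence $\rho$-mass at most $7\nu k$.

The connected sets are enumerated by the walks described in Section 4, starting from their smallest block. Sorting and searching the blocks cost an extra factor $O(\ln n)$. This is $O(k\ell)$, because otherwise the stage is abandoned at once. The cost $\mathcal T_\ell$ of stage $\ell$ therefore satisfies

$$\mathcal T_\ell\le\Lambda^{O(k)}\sum_{i=1}^n\ \sum_{\Omega\in\mathcal R_i}16^{N(\Omega)} .$$

Here $\mathcal R_i$ is a family of $\Lambda^{O(k)}$ regions of mass at most $7\nu k$. By including unoccupied blocks in the enumeration, we may take it to depend only on the block of particle $i$.

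The Cauchy–Schwarz inequality gives $\mathcal T_\ell^2\le\Lambda^{O(k)}n\sum_i\sum_\Omega256^{N(\Omega)}$. Note that $z^{N(\Omega)}$ is the sum of $(z-1)^{|Y|}$ over the sets $Y$ of particles in $\Omega$, and its Poisson mean is $e^{(z-1)\rho(\Omega)}$. The one or two particles singled out by $n\sum_i$ contribute at most $z\bar n+z^2\bar n^2$. With $z=256$ we obtain

$$\langle\mathcal T_\ell^2\rangle^{1/2}\le\bar n\exp\big(O(\ell^{12}\ln\ell)\big). \tag{17}$$

**The mean weight of long paths.** This is the only place where (iii) is used. For $0<\alpha\le1/2$, let $K_\alpha$ have the kernel $w(p,q)e^{\alpha r}$, with $r=|x(p)-x(q)|$. By (2), the kernel of $K_\alpha-K$ is nonnegative, symmetric and at most $\alpha re^{1-r/2}$. Summing over unit cubes shows that its row integrals are $O(\alpha\nu)$. The Schur test gives the same bound for its norm. We may therefore fix $\alpha>0$ so that $\|K_\alpha\|\le(1+\kappa)/2$.

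The steps of a path counted in $X_b$ have total length at least $\ell/2$, and its particles are distinct. With $\Omega$ the halo of $b$, the Poisson mean obeys

$$\langle X_b\rangle\le e^{-\alpha\ell/2}\sum_{j\ge1}\big(1_\Omega,K_\alpha^j1_\Omega\big)\le\frac{250\,\nu\ell^3}{1-\kappa}\,e^{-\alpha\ell/2}.$$

Since $\Lambda$ is only a power of $\ell$, for all sufficiently large $\ell$ the Poisson mean satisfies

$$\big\langle\Lambda^5(X_b+e^{-\ell/2})\big\rangle\le e^{-\alpha\ell/3}. \tag{18}$$

**The probability that a stage fails.** Consider the last term of (16). Bound the sum over occupied sets $C$ by $\sum_bN(b)\sum_{C\ni b}$, where $C$ now runs over all connected sets of $k$ blocks. Drop the factor $\theta_{b'}$ whose halo contains $b$, if there is one. Replace each other factor by $\Lambda^5(X_{b'}+e^{-\ell/2})$.

These factors and $N(b)$ depend on disjoint regions, so they are independent for Poisson emission. By (18), the mean of the last term of (16) is at most

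$$c_0\,\bar n\,\Lambda^{3k}\exp\!\Big[-\frac{\alpha\ell}{3}\Big(\frac{k}{125}-1\Big)\Big].$$

The first two terms have mean at most $\bar n^2\exp[-k\ell+O(k\ln\ell)]$. The probability that some block holds more than $k\ell$ particles is at most

$$c_0\sum_b\frac{\rho(b)^{k\ell+1}}{(k\ell+1)!}\le c_0\,\bar n\,\big(e\nu\ell^{-10}\big)^{k\ell}.$$

A stage fails only if a block is overfull or $\mathcal E_\ell>\epsilon$. Markov's inequality and $k\ell=\ell^{13}$ now give constants $\gamma>0$ and $\ell_0$ such that

$$\Pr[\text{stage }\ell\text{ fails}]\le\frac{\bar n^2}{\epsilon}\,e^{-\gamma\ell^{13}}\qquad(\ell\ge\ell_0). \tag{19}$$

**The total time.** Let $\ell_*$ be the smallest $\ell\ge\ell_0$ with $\gamma\ell^{13}\ge4L$, so that $\ell_*=O(L^{1/13})$. For $\ell\ge\ell_*$ the right side of (19) is at most $e^{-\gamma\ell^{13}/2}$. Stage $\ell+1$ is run only if stage $\ell$ fails. By the Cauchy–Schwarz inequality, the mean total cost is at most

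$$\sum_{\ell\le\ell_*}\langle\mathcal T_\ell^2\rangle^{1/2}+\sum_{\ell\ge\ell_*}\langle\mathcal T_{\ell+1}^2\rangle^{1/2}e^{-\gamma\ell^{13}/4}.$$

By (17), the second sum is $O(\bar n)$ and the first is at most $\bar n\exp(O(\ell_*^{12}\ln\ell_*))$. This is (4), and Theorem 1 is proved. ∎

## 6 Consequences for the W mass shifts

Rare dense events carry large weights, so an approximation which is accurate only for typical events could still bias the averages. In Theorem 1 such events may take longer, but their weights are equally accurate.

Evaluate the factor (1) for each of the three pion charges with error $\epsilon/3$. Multiply the product, if desired, by a given rescaling factor $cV^n$ [20]. The normalized approximate and exact weights then have a ratio $\omega$ between $e^{-2\epsilon}$ and $e^{2\epsilon}$, with $\langle\omega\rangle_W=1$. For any observable $f$ the error of the weighted mean equals $\langle(\omega-1)(f-\langle f\rangle_W)\rangle_W$. Hence

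$$\big|\langle f\rangle_{\widetilde W}-\langle f\rangle_W\big|\le(e^{2\epsilon}-1)\,\big\langle|f-\langle f\rangle_W|\big\rangle_W . \tag{20}$$

For example, if the reconstructed mass has a mean absolute deviation of 5 GeV, then $\epsilon=10^{-5}$ limits this error to about 0.1 MeV. This is far below the 20 MeV scale discussed in Ref. [2]. The bound concerns the evaluation of the weights, and the shift itself must still be obtained from a generator.

Theorem 2 also applies with the two W decays taken as the clusters. For each charge, the weight of the pair exceeds the product of the two single-decay weights by a factor between $1$ and $e^{\sigma^2}$. Here $\sigma$ is the sum of $w_{ij}$ over pairs with one pion from each decay.

## 7 Conclusions and outlook

We have shown that the full BE weight can be evaluated deterministically, with a guaranteed error for every event, in almost linear mean time. For Poisson emission of bounded density this holds at any fixed distance below the threshold where the weights cease to be normalizable. The older cluster method now has an explicit error bound as well.

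The first result is asymptotic. We have not optimized the constants or the exponent $12/13$, and the test (16) as written passes only for $\ell$ above a thousand. At LEP multiplicities the useful tools are Ryser's formula and the bound (7). A practical version of the block expansion will need a sharper stopping rule.

We have not verified assumptions (ii) and (iii) for PYTHIA or any other full generator. They affect only the time estimate. Finally, an accurate weight does not reduce the statistical fluctuations of a weighted sample, which remain a separate difficulty at high multiplicity.
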